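\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cO}{\mathcal{O}}
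\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}

\title[Endomorphisms in special characteristic]{Endomorphism rings of Drinfeld modules and Anderson motives in special characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which division algebras are endomorphism algebras of non-isotrivial pure Anderson motives of given rank and dimension in special characteristic. The answer is the same over every algebraically closed field that is not algebraic over a finite field. In dimension one it recovers a recent theorem of Papikian on Drinfeld modules. For each algebra we also find all possible slopes and all possible transcendence degrees of a minimal field of definition, and we decide when every order of the algebra occurs. For non-isotrivial Drinfeld modules this classifies the endomorphism ring, the height and the transcendence degree simultaneously.
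\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $F$ be the function field of a smooth, projective, geometrically connected curve $X$ over $\F_q$. Fix a closed point $\infty$, and let $A$ be the coordinate ring of $X-\infty$. Let $K$ be an algebraically closed field with an $\F_q$-homomorphism $\gamma\colon A\to K$ whose kernel $\fp$ is nonzero. For a finite-dimensional simple $F$-algebra $D$ we always write
$$
Z=\text{center of }D,\qquad e=[Z:F],\qquad d^2=[D:Z].
$$

If $K=\overline{\F}_q$, the endomorphism algebras of Drinfeld modules over $K$ are given by Honda--Tate theory \cite{Drinfeld,Yu}. For endomorphism rings over finite fields see \cite{KKP}, and for higher dimensions see \cite{BHfinite}. Papikian \cite[Thm.~A]{Papikian} has treated the Drinfeld modules that do not come from a finite field. He proved that a division algebra $D$ is the endomorphism algebra of such a module of rank $r$, over some $K$, exactly when $[D:F]<r$ and the following holds for some place $\fp_Z\mid\fp$ of $Z$:
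\begin{itemize}
\item[(P)] The number $s=r/(ed)$ is an integer, only one place $\infty_Z$ of $Z$ lies over $\infty$, the algebra $D$ is unramified outside $\{\fp_Z,\infty_Z\}$, and $s\cdot\inv_{\infty_Z}(D)=-1/d$.
\end{itemize}
For endomorphism rings he gives a criterion in terms of embeddings \cite[Thm.~6.2]{Papikian}, but no explicit list. His theorem prescribes neither the field $K$ nor the height.

Here we extend the classification from Drinfeld modules to pure Anderson motives of any dimension, the function field counterparts of abelian varieties. We do so over a prescribed field and with prescribed slopes. In dimension one we obtain the full list of rings.

\subsection{Main results}
Unadorned tensor products are over $\F_q$, and $\sigma$ is the $q$-th power map on the second factor. An \textit{$A$-motive} of rank $r$ and dimension $n$ over $K$ is a projective $A\otimes K$-module $M$ of rank $r$ with an injective $\sigma$-linear map $\tau\colon M\to M$ such that $\dim_K(M/\tau M)=n$ and each $a\otimes1-1\otimes\gamma(a)$ is nilpotent on $M/\tau M$. It is \textit{pure} if it has a single slope at $\infty$; see \cite{Anderson,BH} and $\S$\ref{sSlopes}. Drinfeld modules correspond to pure $A$-motives of dimension $1$.

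The isogeny class of $M$ is encoded in $V=F\otimes_AM$. This is an \textit{isoshtuka} over $K$, that is, a finitely generated projective $F\otimes K$-module with a bijective $\sigma$-linear map $\tau$. Let $t(V)$ be the least transcendence degree over $\F_q$ of a subfield of $K$ to which $V$ descends, and put $t(M)=t(V)$. We call $M$ \textit{non-isotrivial} if $t(M)>0$, and \textit{simple} if $V$ is simple. For $y\in\Q/\Z$, let $\{y\}$ be its representative in $[0,1)$.

\begin{thmx}\label{thmA}
Assume that $K$ is not algebraic over $\F_q$. Let $r,n\geq1$, and let $D$ be a division $F$-algebra. A non-isotrivial pure $A$-motive $M$ of rank $r$ and dimension $n$ over $K$ with $\End^\circ(M)\cong D$ exists if and only if $s=r/(ed)$ is an integer and there are integers $n_v\geq0$ with sum $n$, indexed by the places $v\mid\fp$ of $Z$, such that:
\begin{enumerate}
\item for every place $v$ of $Z$ we have, in $\Q/\Z$,
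$$
s\cdot\inv_v(D)=\begin{cases}n_v/d&\text{if }v\mid\fp,\\ -[Z_v:F_\infty]\,n/(ed)&\text{if }v\mid\infty,\\ 0&\text{otherwise;}\end{cases}
$$
\item $\{j\cdot\inv_v(D)\}<jn_v/(ds)$ for some $v\mid\fp$ and some integer $0<j<s$.
\end{enumerate}
Suppose that these conditions hold. Then $M$ can be chosen simple. Moreover, every $A$-order in $D$ is the endomorphism ring of such a motive if and only if $[D:F]<r$.
\end{thmx}

For $n=1$, condition (1) becomes (P) and condition (2) becomes $[D:F]<r$. So Theorem \ref{thmA} contains \cite[Thm.~A]{Papikian}. It also shows that every order in each algebra on that list occurs, already over a global function field. For general $n$ one has $[D:F]<nr$, and the factor $n$ is optimal (Corollary \ref{corRatio}).

For a Drinfeld module $\phi$, let $t(\phi)$ be the least transcendence degree of a subfield of $K$ over which a module isomorphic to $\phi$ is defined.

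\begin{thmx}\label{thmB}
Let $\cO$ be an $A$-order in a division $F$-algebra $D$, and let $r,H,t$ be positive integers. A Drinfeld module $\phi$ over $K$ of rank $r$ and height $H$ with $\End(\phi)\cong\cO$ and $t(\phi)=t$ exists if and only if there are a place $\fp_Z\mid\fp$ satisfying \textup{(P)} and an integer $\delta$ such that
$$
H=[Z_{\fp_Z}:F_\fp]\Bigl(\frac re-\delta d^2\Bigr)\qquad\text{and}\qquad t\leq\min(\delta,\trdeg_{\F_q}K).
$$
\end{thmx}

Both theorems come from a statement about arbitrary isoshtukas, in which $\fp$ and $\infty$ play no role. A \textit{type} of length $s$ for $D$ is a family $\la$ of rational numbers $\la_{v,1}\leq\dots\leq\la_{v,s}$, indexed by the places $v$ of $Z$ and zero for almost all $v$, such that:
\begin{itemize}
\item[(T1)] $\sum_{v,i}\la_{v,i}=0$;
\item[(T2)] if $\mu$ occurs exactly $m$ times among $\la_{v,1},\dots,\la_{v,s}$, then $m\mu=m\cdot\inv_v(D)$ in $\Q/\Z$.
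\end{itemize}
If $D$ acts on an isoshtuka $V$, then $V$ has rank $eds$ for some $s$, and there is a type $\la$ such that the slopes of $V$ at $v$ are the $\la_{v,i}$, each repeated $d$ times (Lemma \ref{lemType}). We call $\la$ the type of $V$. By (T2), the number
$$
\delta(\la)=\sum_v\sum_{i<j}(\la_{v,j}-\la_{v,i})
$$
is a nonnegative integer.

\begin{thmx}\label{thmC}
Let $K\supseteq\F_q$ be algebraically closed, let $\la$ be a type for a division $F$-algebra $D$, and let $t\geq1$. There is an isoshtuka $V$ over $K$ with $\End(V)\cong D$, of type $\la$ and with $t(V)=t$, if and only if
$$
t\leq\min(\delta(\la),\trdeg_{\F_q}K).
$$
In this case $V$ can be chosen simple.
\end{thmx}

Together with Lemma \ref{lemLattice}, Theorem \ref{thmC} covers motives that are not pure as well. In the range $[D:F]\geq r$, which requires $n\geq2$, it reduces the question of which individual orders occur to a question on local lattices. We do not give an explicit list of orders in that range.

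\subsection{Methods}
The proof in \cite{Papikian} uses bad reduction and Tate uniformization. Moduli spaces of shtukas with an action of a division algebra can be proper \cite{Lau,CKP}, so we use deformations instead. (Condition (2) of Theorem \ref{thmA} resembles the properness criterion of those papers.) We start with an isoshtuka of type $\la$ over $\overline{\F}_q$. Its construction is a variant of Drinfeld's, see \cite[App.~A]{LRS}; related existence results are in \cite{HK,CKP}. We deform it in $t$ directions that preserve the slopes, and make the deformation algebraic by Artin approximation. A rigidity statement, Lemma \ref{lemRigid}, shows both that no extra endomorphism survives and that the isogeny class depends on all $t$ parameters. The center $Z$ may be inseparable over $F$.

The number $\delta(\la)$ is the quantity $\langle2\rho,\nu\rangle$ that gives the dimension of central leaves. These were introduced by Oort \cite{Oort} and studied for shtukas in \cite{HV,Neupert}. That theory motivates Theorem \ref{thmC}, although our proofs do not use it. The infinite products in $\S$\ref{sProofC} are Dwork's trick, and the exponents in \eqref{eqc} adapt the device of \cite[Lem.~6.1]{Papikian}. Orders are realized by changing lattices, as in \cite{Waterhouse}. Deformations serve a similar purpose for abelian varieties in \cite{Tafazolian}, and Drinfeld modules are specialized to transcendence degree one in \cite{Pink}.

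\subsection{Notation and conventions}
Put $k=\overline{\F}_q$. In $\S\S$\ref{sSlopes}--\ref{sProofC}, $K$ is any algebraically closed field containing $k$. The letter $\ell$ denotes a place of $F$. An isoshtuka over a $k$-algebra $R$ is a finitely generated projective $F\otimes R$-module $V$ with a $\sigma$-linear map $\tau$ whose linearization $\sigma^*V\to V$ is bijective. We put $\End^\circ(M)=\End(M)\otimes_AF=\End(F\otimes_AM)$.

Endomorphism rings of motives, isoshtukas and isocrystals act on the right. Thus a Drinfeld module and its motive have the same endomorphism ring. All other linear maps are composed in the usual order. Local invariants are normalized as in \cite{Laumon,Papikian}.

\section{Isoshtukas and their slopes}\label{sSlopes}

Let $E=\F_{q^f}((\varpi))$ be a local field, and put $E\ho R=(\F_{q^f}\otimes R)((\varpi))$. The ring $E\ho K$ is a product of $f$ copies of $K((\varpi))$, which $\sigma$ permutes cyclically. An \textit{$E$-isocrystal} over $K$ is a finite free $E\ho K$-module with a bijective $\sigma$-linear map $\tau$. We use the Dieudonn\'e--Manin classification \cite[\S2.4, App.~B]{Laumon} in the following form.
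\begin{itemize}
\item[(I1)] The category of $E$-isocrystals is semisimple, and base change from $k$ to $K$ is an equivalence. There is one simple object for each \textit{slope} $a/b\in\Q$, written in lowest terms. It has rank $b$, and it is generated by a vector $y$ in one factor with $\tau^{bf}y=\varpi^ay$.
\item[(I2)] The endomorphism algebra of an isocrystal of rank $m$ with a single slope $\mu$ is central simple over $E$, of degree $m$ and invariant $\mu$.
\item[(I3)] For every lattice $\La$, the relative dimension $[\La:\tau\La]$ over $K$ is the sum of the slopes, counted with multiplicity.
\item[(I4)] Restriction of scalars to a local subfield $E_0$ multiplies ranks by $[E:E_0]$ and divides slopes by $[E:E_0]$.
\end{itemize}
The completion $V_\ell$ of an isoshtuka $V$ is an $F_\ell$-isocrystal. If a finite extension $Z/F$ acts on $V$, then $V_\ell=\bigoplus_{v\mid\ell}V_v$, where $V_v$ is a $Z_v$-isocrystal. Its slopes are the \textit{slopes of $V$ at $v$}.

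\begin{lem}\label{lemBasic}
Isoshtukas over $K$ form an abelian category whose objects have finite length. The $F$-algebra $\End(V)$ is finite-dimensional and does not change under algebraically closed extensions of $K$. The map $\End(V)\otimes_FF_\ell\to\End(V_\ell)$ is injective.
\end{lem}
\begin{proof}
The maximal ideals of $F\otimes K$ other than $0$ correspond to the points of $X(K)-X(k)$, and these have infinite $\sigma$-orbits. So a finitely generated module isomorphic to its pullback by $\sigma$ has no torsion, and is projective. This gives the first assertion.

The map $f\mapsto\tau f\tau^{-1}$ is a $q$-linear bijection of the $K$-vector space $\cH=\End_{F\otimes K}(V)$, with fixed set $\End(V)$. Hence $\End(V)\otimes K\to\cH$ is injective, which gives the finiteness and the last assertion. Finally, let $f\in\cH\otimes_KK'$ be fixed. The smallest $K$-subspace $W\subseteq\cH$ with $f\in W\otimes_KK'$ is finite-dimensional and is mapped onto itself. By Lang's theorem it has a basis of fixed vectors, so $f\in\End(V)$.
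\end{proof}

\begin{lem}\label{lemType}
Let a simple $F$-algebra $D$ act on an isoshtuka $V$ of rank $r$ over $K$. Then $r=eds$ with $s\in\Z$, and there is a type $\la$ of length $s$ such that the slopes at $v$ are the $\la_{v,i}$, each repeated $d$ times.
\end{lem}
\begin{proof}
Since $\sigma$ permutes the factors of $Z\otimes K$ transitively, each $V_v$ has rank $r/e$. The algebra $D_v=D\otimes_ZZ_v$ acts on the part of $V_v$ of slope $\mu$. By (I2) and the double centralizer theorem, this part has rank $dm$ for an integer $m$, and the centralizer of $D_v$ has degree $m$ and invariant $\mu-\inv_v(D)$. This gives $ed\mid r$ and (T2). Extend $V$ to a vector bundle $\cE$ on $X_K$. Then $\tau\cE_\ell=\cE_\ell$ for almost all $\ell$, and $\sum_\ell[\cE_\ell:\tau\cE_\ell]=\deg\cE-\deg\sigma^*\cE=0$. By (I3) and (I4), this is (T1).
\end{proof}

\begin{lem}\label{lemModuli}
Let $V$ be an isoshtuka over $K$, and let $\cV$ be one over a finitely generated $k$-domain $R_0$. Let $K'\supseteq K$ be a field and $\beta\colon R_0\to K'$ a $k$-homomorphism with $\beta^*\cV\cong V\otimes_KK'$. Then $t(V)\leq\dim R_0$, and the inequality is strict if $\beta(R_0)\not\subseteq K$. In particular, $t(V)$ does not change under algebraically closed extensions of $K$.
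\end{lem}
\begin{proof}
The isomorphism is defined over a finitely generated $K$-subalgebra $R_1\subseteq K'$ containing $\beta(R_0)$. For each $K$-homomorphism $\xi\colon R_1\to K$ we get $V\cong(\xi\beta)^*\cV$, so $t(V)\leq\dim\xi\beta(R_0)$. If $\beta(z)\notin K$, then $\beta(z)$ is a nonconstant function on the variety defined by $R_1$, and it takes all but finitely many values. Choose $\xi$ with $\xi\beta(z)\in k$. Then $\xi\beta$ is not injective, so $\dim\xi\beta(R_0)<\dim R_0$.
\end{proof}

\section{Valuations on isocrystals}\label{sVal}

Let $\la$ be a type for $D$. Let $S$ be a nonempty finite set of places of $F$ such that $\la_v=0$ unless $v$ lies over $S$. Suppose that for each $v$ over $S$ we are given a $Z_v$-isocrystal $(N_v,\tau_0)$ over $k$ with an action of $D_v$ and with the slopes prescribed by $\la$. Put $N=\bigoplus_vN_v$ and $F_S=\prod_{\ell\in S}F_\ell$.

Regard each $N_v$ as an $F_\ell$-isocrystal, where $v\mid\ell$, and decompose it into simple ones. In a summand of slope $\mu=a/b$ with generator $y$ as in (I1), the vectors $\varpi_\ell^j\tau_0^iy$ with $j\in\Z$ and $0\leq i<b\deg\ell$ form a topological $k$-basis. Put
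$$
\omega(\varpi_\ell^j\tau_0^iy)=j+i\mu/\deg\ell.
$$
For any element of $N$, let $\omega$ be the minimum of these values over the basis vectors occurring in it. Then $\tau_0$ increases $\omega$ by exactly $\mu/\deg\ell$ on the part of slope $\mu$.

Let $\fE$ be the algebra of $F_S\ho k$-linear maps $N\to N$, with the operator valuation $\omega(f)=\min_{y\neq0}(\omega(fy)-\omega(y))$. Put $\Phi(f)=\tau_0f\tau_0^{-1}$. Let $\fE^\kappa$ consist of the maps which shift $\mu/\deg\ell$ by $\kappa$. Then $\fE=\bigoplus_\kappa\fE^\kappa$, and for $f=\sum f^\kappa$ we have
\begin{equation}\label{eqGrading}
\omega(f)=\min_\kappa\omega(f^\kappa),\qquad\omega(\Phi f^\kappa)=\omega(f^\kappa)+\kappa.
\end{equation}
A subscript $\geq a$ or $>a$ refers to $\omega$. Let $\fg\subseteq\fE$ be the commutant of $D$. It is graded and $\Phi$-stable. Put
$$
\fg^-=\bigoplus_{\kappa<0}\fg^\kappa,\qquad P=\fg_{\geq0},\qquad P^-=P\cap\fg^-.
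$$
Both $P$ and $\Phi P$ are subrings of $\fg$, and $P^-\subseteq\Phi P^-$. The $D$-linear maps between two slope parts of $N_v$, of $Z_v$-slopes $\mu'>\mu$ and ranks $dm'$, $dm$, form a $Z_v$-isocrystal of rank $mm'$ and slope $\mu-\mu'$. So \eqref{eqGrading}, (I3) and (I4) give
\begin{equation}\label{eqDelta}
\dim_k(P+\Phi P)/P=\dim_k\Phi P^-/P^-=\delta(\la).
\end{equation}

For a $k$-algebra $R$ and a closed subspace $W$ of $N$ or $\fE$, put $W\ho_kR=\varprojlim_a(W/W_{\geq a})\otimes_kR$. We extend $\tau_0$ and $\Phi$ by the $q$-th power map of $R$, and we extend $\omega$ by means of the filtration $W_{\geq a}\ho_kR$.

Let $C$ be the completed algebraic closure of $k((x))$, with valuation ring $\cO_C$ and maximal ideal $\fm_C$. For a $k$-vector space $W$ and $f\in W\otimes_kC$, let $|f|$ be the largest absolute value of a coordinate of $f$ in a basis of $W$. This does not depend on the basis, and $k$-linear maps do not increase it. On $\fE\otimes_kC$ we have $|fg|\leq|f||g|$ and $|\Phi f|=|f|^q$.

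\begin{lem}\label{lemNewton}
If $c\in1+\Phi P\otimes_k\fm_C$, then $(N_v\ho_kC,c\tau_0)$ has the same slopes as $N_v$.
\end{lem}
\begin{proof}
By (I4) we may work over $F_\ell$. Give the exterior powers of $N_v$ the valuations induced by $\omega$. For any isocrystal structure $\tau$ on $N_v\ho_kC$, the sum of the $j$ smallest slopes is $\deg\ell\cdot\lim_i\omega(\wedge^j\tau^i)/i$, by (I1). Since $c\tau_0=\tau_0\Phi^{-1}(c)$ and $\omega(\Phi^{-1}c)\geq0$, we have
$$
\omega(\wedge^j(c\tau_0)^i)\geq i\,\omega(\wedge^j\tau_0)=\omega(\wedge^j\tau_0^i).
$$
Reduction modulo $\fm_C$ gives the opposite inequality.
\end{proof}

\begin{lem}\label{lemRigid}
Let $c,c'\in1+\Phi P\otimes_k\fm_C$ and $f\in\fE\otimes_k\cO_C$ satisfy $fc'=c\,\Phi(f)$. Let $\bar f\in\fE$ be the reduction of $f$ modulo $\fm_C$.
\begin{enumerate}
\item We have $\omega(f)=\omega(\bar f)$.
\item If $\bar f=1$ and $c\neq c'$, then the image of $c-c'$ in $(\fg/P)\otimes_kC$ has norm less than $|c-c'|$.
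\end{enumerate}
\end{lem}
\begin{proof}
(1) Assume that $f\neq0$. Let $f_1,c_1,c_1'$ be the images of $f,c,c'$ under $\Phi^{-1}$. Then $c_1,c_1'\in1+P\otimes_k\fm_C$, and
$$
f_1-f=(c_1-1)f-f_1(c_1'-1).
$$
Put $a=\min(\omega(f),\omega(f_1))$, and write $[\,\cdot\,]$ for classes in $(\fE_{\geq a}/\fE_{>a})\otimes_kC$. Let $\epsilon>0$ be the larger of the norms of $[f]$ and $[f_1]$. The displayed identity gives $|[f_1]-[f]|<\epsilon$.

By \eqref{eqGrading}, $[f^\kappa]=0$ for $\kappa>0$, and $[f_1^\kappa]=0$ for $\kappa<0$. Hence for $\kappa\neq0$ both $[f^\kappa]$ and $[f_1^\kappa]$ have norm less than $\epsilon$. It follows that $|[f^0]|=|[f_1^0]|=\epsilon$. But $\Phi$ preserves $\omega$ on $\fE^0$, so $|[f^0]|=|[f_1^0]|^q$. Therefore $\epsilon=1$ and $[\bar f]\neq0$. Thus $\omega(\bar f)=a\leq\omega(f)\leq\omega(\bar f)$.

(2) Write $f=1+y$. Then $0<|y|<1$, and $\omega(y)\geq0$ by (1). We have
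$$
c-c'=y+y(c'-1)-c\,\Phi(y),
$$
and the last two terms have norm less than $|y|$. So $|c-c'|=|y|$, while the image of $c-c'$ modulo $\fE_{\geq0}$ has smaller norm.
\end{proof}

\section{The upper bound}\label{sUpper}

\begin{prop}\label{propUpper}
If $D$ acts on an isoshtuka $V$ over $K$ with type $\la$, then $t(V)\leq\delta(\la)$.
\end{prop}
\begin{proof}
Put $t=t(V)$. By Lemma \ref{lemBasic}, we may assume that $\trdeg K=t$. Choose a subfield $K_0\subseteq K$, finitely generated over $k$, and a model $\cV$ of $V$ over $K_0$ on which $D$ acts. Extend $\cV$ to a vector bundle $\cE$ on $X_{K_0}$, and choose $S$ so that $\tau\colon\sigma^*\cE\to\cE$ is an isomorphism outside $S$.

By (I1), there are $N$ as in $\S$\ref{sVal} and a $D$-linear isomorphism $\eta\colon N\ho_kK\to\bigoplus_{\ell\in S}V_\ell$ with $\eta\tau_0=\tau\eta$. As $D$-linearity is a linear condition, $\eta$ is an $F_S\ho K$-linear combination of $D$-linear maps defined over $K_0$. Truncate the Laurent series occurring as coefficients, and adjoin the finitely many remaining terms to $K_0$. This gives a $D$-linear isomorphism $\eta'$ of modules, defined over $K_0$ and as close to $\eta$ as we like. So we can arrange that
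$$
\eta'^{-1}\tau\eta'=c\tau_0,\qquad c^{\pm1}\in\Phi P\ho_kK_0.
$$
Modify $\cE$ at $S$ so that its completion there is $\eta'(N_{\geq0}\ho_kK_0)$.

Let $z_1,\dots,z_t$ be a separating transcendence basis of $K_0/k$. Put $R=K[[y_1,\dots,y_t]]$, with maximal ideal $\fm$. Let $\alpha\colon K_0\to R$ be the inclusion. Let $\beta\colon K_0\to R$ be the $k$-homomorphism with $\beta\equiv\alpha\bmod\fm$ and $\beta(z_j)=z_j+y_j$. Modulo $\fm^{q^i}$, the maps $\alpha$ and $\beta$ agree on $q^i$-th powers. So, viewing $\tau^i$ as a linear map $(\sigma^i)^*\cV\to\cV$, we can define
$$
\rho_i=\beta^*(\tau^i)\circ\alpha^*(\tau^i)^{-1}\colon\alpha^*\cV\longrightarrow\beta^*\cV\qquad\text{over }R/\fm^{q^i}.
$$
These isomorphisms are compatible, lift the identity, and commute with $\tau$ and $D$. Outside $S$ they map $\alpha^*\cE$ onto $\beta^*\cE$. At $S$ they are given, through $\eta'$, by an element $g\in\varprojlim_i\fg\ho_k(R/\fm^{q^i})$ with
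\begin{equation}\label{eqg}
g=\beta(c)\,\Phi(g)\,\alpha(c)^{-1}.
\end{equation}

Every $k$-linear form $\chi$ on $\fg/P$ gives an element $\chi(g)\in\fm$. Let $I$ be the ideal generated by these elements. Modulo $I$, the element $g$ has coefficients in $P$. So modulo $I^q$ the element $\Phi(g)$ has coefficients in $\Phi P$, and by \eqref{eqg} the same holds for $g$. As ideals of $R$ are closed, $\chi(g)\in I^q$ whenever $\chi$ vanishes on $P+\Phi P$. By \eqref{eqDelta} and Nakayama's lemma, $I$ is generated by $\delta(\la)$ elements.

Suppose that $t>\delta(\la)$. By Krull's theorem, $I$ is contained in a prime $\fq\neq\fm$. Modulo $\fq$ the maps $\rho_i$ have no poles at $S$. By the theorem on formal functions, they come from a homomorphism $\alpha^*\cE\to\beta^*\cE$ on $X_{R/\fq}$. It is an isomorphism because it is one on the closed fiber. It commutes with $\tau$ because it does so modulo every power of $\fm$. Hence $\beta^*\cV\cong V\otimes_KK'$ over $K'=\Frac(R/\fq)$. Some $y_j$ is not in $\fq$, and then the image of $\beta(z_j)$ in $K'$ is not in $K$. Apply Lemma \ref{lemModuli} to a model of $\cV$ over a finitely generated $k$-subalgebra of $K_0$ containing $z_j$. We get $t(V)<t$, a contradiction.
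\end{proof}

\section{Algebraic deformations}\label{sDef}

In this section and the next, $D$ is a division algebra and $\la$ is a type of length $s$ with $\delta(\la)>0$. In particular $s\geq2$. An isoshtuka with an action of $D$ is \textit{$D$-simple} if it has no proper nonzero $D$-stable subobject.

\begin{lem}\label{lemBase}
There is a $D$-simple isoshtuka $(V_0,\tau_0)$ of type $\la$ over $k$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of places of $Z$ with $\la_v\neq0$ or $\inv_v(D)\neq0$. By weak approximation and Krasner's lemma, there is a separable extension $L/Z$ of degree $s$ with the following local degrees. At $v\in\Sigma$ they are the multiplicities of the distinct entries of $\la_v$. At two other places they are $(s)$ and $(s-1,1)$. The Galois group of the normal closure is then doubly transitive, so $L/Z$ has no proper intermediate field.

If a place $w$ of $L$ over $\Sigma$ corresponds to an entry $\mu$ of multiplicity $m$, put $\mu_w=m\mu$. Put $\mu_w=0$ for all other $w$, and let $D_L=D\otimes_ZL$. By (T1) and (T2), $\sum\mu_w=0$ and $\mu_w\equiv\inv_w(D_L)\bmod\Z$.

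By Tsen's theorem, $D_L\otimes k\cong\Mat_d(L\otimes k)$. So there is a right $D_L\otimes k$-module $V_0$ which is free of rank $d$ over $L\otimes k$, and it is unique up to isomorphism. By uniqueness, $V_0$ has a bijective $\sigma$-linear map $\tau_1$ commuting with $D_L$. By Lemma \ref{lemType}, $(V_0,\tau_1)$ has a single slope $\mu'_w$ at each $w$, and the $\mu_w-\mu_w'$ are integers with sum $0$.

Let $Y$ be the curve with function field $L$. Choose a divisor on $Y\otimes k$ whose part over each $w$ has degree $\mu_w-\mu'_w$. The map $\sigma$ permutes the components of $Y\otimes k$ cyclically, and $\sigma-1$ is surjective on $\mathrm{Pic}^0$ by Lang's theorem. Hence our divisor has the form $\mathrm{div}(a)+(\sigma-1)\Delta$. The second term has degree $0$ over each $w$, so $\tau_0=a\tau_1$ has slope $\mu_w$ at $w$. By (I4), $(V_0,\tau_0)$ has type $\la$ for $D$.

Let $W\subseteq V_0$ be a $D$-stable subobject. The objects $V_0$, $W$ and the action of $D_L$ descend to some $\F_{q^m}$, over which $\tau_0^m$ is linear. Its $k$-linear extension $\pi$ commutes with $D_L$ and $\tau_0$, so $\pi\in L$. If $\pi$ were in $Z$, then $V_0$ would have a single slope at each place of $Z$, contrary to $\delta(\la)>0$. Hence $L=Z[\pi]$, and $L$ preserves $W$. So $W$ is a $\tau_0$-stable $D_L\otimes k$-submodule, and it equals $0$ or $V_0$.
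\end{proof}

Put $\cH=\End_{F\otimes k}(V_0)$. By Tsen's theorem we can identify the commutant of $D$ in $\cH$ with $\Mat_s(Z\otimes k)$. For a finite set $S$ of places of $F$, let $O_S\subset Z$ be the ring of elements regular outside $S$, and put $\Gamma=\Mat_s(O_S\otimes k)$. Fix $S$ so large that for each $\ell\notin S$ there is a lattice in $V_{0,\ell}$ stable under $\Gamma$ and $\tau_0^{\pm1}$. We apply $\S$\ref{sVal} to $N=\bigoplus_{\ell\in S}V_{0,\ell}$. Then $\fg=\Mat_s(Z_S\ho k)$, where $Z_S=Z\otimes_FF_S$.

Let $\widehat R=k[[x_1,\dots,x_t]]$, and let $R\subset\widehat R$ be the henselization of $k[x_1,\dots,x_t]$ at the origin. Write $\fm$ for the maximal ideal of either ring. We use Artin's approximation theorem \cite[Thm.~1.10]{Artin}: if a finite system of polynomial equations over $R$ has a solution in $\widehat R$, then it has a solution in $R$ with the same reduction modulo $\fm$.

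\begin{prop}\label{propDef}
Let $c_*\in1+\fg^-\otimes_kk[x_1,\dots,x_t]$ be congruent to $1$ modulo $\fm$, and let $B>0$. There are $h\in\SL_s(O_S\otimes R)$ and $w\in(\fg\otimes_kR)^\times$, both congruent to $1$ modulo $\fm$, such that
$$
w^{-1}h\,\Phi(w)\in c_*+\fg_{\geq B}\otimes_k\fm.
$$
\end{prop}
\begin{proof}
The matrix $c_*$ is unipotent, so $\det c_*=1$. Choose an open ideal $\mathfrak a$ in the ring of integers of $Z_S\ho k$, so small that $c_*\Mat_s(\mathfrak a)$ has coefficients in $\fg_{\geq B}$. By Riemann--Roch,
$$
\mathfrak{sl}_s(Z_S\ho k)\big/\bigl(\mathfrak{sl}_s(O_S\otimes k)+\mathfrak{sl}_s(\mathfrak a)\bigr)
$$
has finite dimension over $k$. Over any ring, $\mathfrak{sl}_s$ is additively generated by the multiples of the square-zero matrices $E_{ij}$ and $E_{ii}-E_{ij}+E_{ji}-E_{jj}$, $i\neq j$. Choose such multiples $\nu_1,\dots,\nu_m$ spanning the quotient. Put $w(y)=\prod_i(1+y_i\nu_i)$, which has determinant $1$.

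We first solve
\begin{equation}\label{eqFormal}
h\,\Phi(w(y))=w(y)\,c_*\,b
\end{equation}
in formal power series in $x_1,\dots,x_t$. Here $y_i\in\fm\widehat R$. The series $h$ and $b$ have constant term $1$ and determinant $1$, and their other coefficients lie in $\Gamma$ and in $\Mat_s(\mathfrak a)$, respectively.

Suppose that such $h,y,b$ satisfy \eqref{eqFormal} modulo $\fm^j$, $j\geq1$. Both sides have determinant $1$, so their difference modulo $\fm^{j+1}$ lies in $\mathfrak{sl}_s(Z_S\ho k)\otimes_k\fm^j/\fm^{j+1}$. Changing $y$ by terms of degree $j$ does not affect $\Phi(w(y))$ modulo $\fm^{j+1}$. So, by the choice of the $\nu_i$, we can cancel the difference by adding terms of degree $j$ to $y$, and traceless terms of degree $j$ to $h$ and $b$. The determinants of $h$ and $b$ are now $1$ modulo $\fm^{j+1}$. Dividing the first column of each matrix by its determinant completes the induction step. Passing to the limit, we get a solution of \eqref{eqFormal}.

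The coefficients of $h=w(y)c_*b\,\Phi(w(y))^{-1}$ have poles of bounded order at $S$. So $h\in\Gamma_0\otimes_k\widehat R$ for a finite-dimensional subspace $\Gamma_0\subset\Gamma$. The conditions
$$
\det h=1,\qquad w(y)^{-1}h\,\Phi(w(y))\equiv c_*\bmod\fg_{\geq B}
$$
amount to finitely many polynomial equations over $k[x_1,\dots,x_t]$ in the $y_i$ and the coordinates of $h$ in a basis of $\Gamma_0$. Artin's theorem gives the required solution in $R$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sProofC}

The inequality in Theorem \ref{thmC} is necessary by Proposition \ref{propUpper}. Conversely, assume that $1\leq t\leq\min(\delta(\la),\trdeg K)$. We keep the notation of $\S$\ref{sDef} and fix a $k$-embedding $R\subset K$.

\subsection{Choice of the deformation}
Choose $\ell\in S$ and a place $v_0\mid\ell$ at which $N_{v_0}$ has more than one slope. Let $\mu_0$ be the smallest slope of $N_{v_0}$ as an $F_\ell$-isocrystal. Write any $F_\ell$-isocrystal as $W=W'\oplus W''$, where $W'$ has slopes $\leq\mu_0$ and $W''$ has slopes $>\mu_0$. Put
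$$
T=\{v\mid\ell\ :\ N_v'\neq0\text{ and }N_v''\neq0\},\qquad N_T=\bigoplus_{v\in T}N_v,\qquad D_T=\prod_{v\in T}D_v.
$$
Let $\fn\subseteq\fg^-$ be the space of $D$-linear maps $N_T''\to N_T'$. It is nonzero and $\Phi$-stable, so $\fn\cap\Phi P\not\subseteq P$ by \eqref{eqGrading}. By \eqref{eqDelta}, we can choose $u_1,\dots,u_t\in\Phi P^-$, linearly independent modulo $P$, with $u_1\in\fn$. Choose also $u'_1,\dots,u'_m\in\fn\cap P$ generating $\fn$ over $F_\ell\ho k$. Put $u'_0=u_1$ and
\begin{equation}\label{eqc}
c_*=1+\sum_{i=1}^tx_iu_i+\sum_{j=1}^mx_1^{1+jq}u'_j.
\end{equation}
Let a tilde denote the substitution $(x_1,\dots,x_t)\mapsto(x,0,\dots,0)$. For a power series $c$ with constant term $1$, put
$$
G(c)=c\,\Phi(c)\,\Phi^2(c)\cdots,\qquad\text{so that}\qquad G(c)=c\,\Phi(G(c)).
$$
Let $J\subset\fE$ be the set of endomorphisms of the $F_\ell$-isocrystal $N_T$. It has finite dimension over $F_\ell$. Choose an $F_\ell$-subspace $J_1$ with $J=D_T\oplus J_1$.

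\begin{lem}\label{lemEscape}
If $B$ is large enough, then for all $c\in\tilde c_*+x\fg_{\geq B}[[x]]$ and all nonzero $f_0\in J_1$, some coefficient of $G(c)f_0G(c)^{-1}$ has valuation less than $\omega(f_0)$.
\end{lem}
\begin{proof}
We first show that an element $f_0\in J$ commuting with $\fn$ lies in $D_T$. It preserves $N_T'$ and $N_T''$. These are faithful modules over the semisimple algebra $D_T\ho k$. So the images of the elements of $\fn$ span $N_T'$, and their kernels in $N_T''$ have zero intersection. For a $D$-linear map $a\colon N_T'\to N_T'$ and $u\in\fn$, we have $f_0au=auf_0=af_0u$. By the double centralizer theorem, $f_0$ agrees on $N_T'$ with some $z\in D_T\ho k$. Then $u(f_0-z)=(f_0-z)u=0$ for all $u\in\fn$, so $f_0=z$. Since $f_0$ commutes with $\tau_0$, we get $z\in D_T$.

Consequently $f_0\mapsto\min_j\omega([u_j',f_0])$ defines a norm on $J_1$. All norms on $J_1$ are equivalent, so there is a constant $a$ with $\min_j\omega([u'_j,f_0])\leq\omega(f_0)+a$ on $J_1$. Since $\fn^2=0$ and $\fn f_0\fn=0$, we have
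$$
G(\tilde c_*)f_0G(\tilde c_*)^{-1}=f_0+\sum_{i\geq0}\sum_{j=0}^mx^{(1+jq)q^i}\,\Phi^i([u'_j,f_0]).
$$
The exponents in this sum are distinct, and the commutators lie in $\bigoplus_{\kappa<0}\fE^\kappa$. Fix $i$ so large that $\Phi^i$ lowers $\omega$ by more than $a$ on this space. Then the assertion holds for $c=\tilde c_*$, with a coefficient of degree at most $(1+mq)q^i$.

Up to that degree, the coefficients of $G(c)^{\pm1}$ depend continuously on finitely many coefficients of $c$. So for large $B$, replacing $\tilde c_*$ by $c$ changes the relevant coefficients only by terms of valuation at least $\omega(f_0)$, for all $f_0$ at once.
\end{proof}

Fix such a $B$ with $\fg_{\geq B}\subseteq P\cap\Phi P$, and take $h,w$ from Proposition \ref{propDef}. Put
$$
V=(V_0\otimes_kK,\ h\tau_0),\qquad c=w^{-1}h\,\Phi(w).
$$
Then $D$ acts on $V$, and
\begin{equation}\label{eqcmodP}
c\in1+\Phi P\otimes_k\fm,\qquad c\equiv\sum_ix_iu_i\mod P\otimes_kR.
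\end{equation}
By (I1) and Lemmas \ref{lemBasic} and \ref{lemModuli}, the type of $V$, the algebra $\End(V)$ and the number $t(V)$ can be computed over any algebraically closed field containing $R$.

Fix $\xi\in\fm_C^t$ with algebraically independent coordinates. Evaluation at $\xi$ is injective on $R$, because $R$ is a domain algebraic over $k[x_1,\dots,x_t]$. At $S$, the matrix $w(\xi)$ conjugates $h(\xi)\tau_0$ to $c(\xi)\tau_0$. Outside $S$, the map $h\tau_0$ is bijective on a lattice. So $V$ has type $\la$ by Lemma \ref{lemNewton}.

\subsection{The endomorphism algebra}
Put $D'=\End(V)$. We show in three steps that $D'=D$ and that $V$ is simple.

\textit{Step 1: $V$ is a power of a simple object.} Choose a valuation ring $O\subset K$ with residue field $k$ which dominates $R$. Let $W\neq0$ be a $D$-stable subobject of $V$. The image of $W\cap(V_0\otimes_kO)$ in $V_0$ is a $D$-stable subobject. It is nonzero, as we can rescale any vector of $W$. So it is $V_0$, and $W$ contains lifts of a basis of $V_0$. Hence $W$ has full rank, and $W=V$. Now take for $W$ the sum of all subobjects isomorphic to a given simple subobject. This proves the claim. In particular, $D'$ is a simple algebra.

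\textit{Step 2: $\varepsilon D'_\ell\varepsilon=D_T$, where $D'_\ell=D'\otimes_FF_\ell$ and $\varepsilon$ is the identity of $D_T$.} We work over an algebraic closure $\Omega$ of $\Frac\widehat R$. Let $\varphi\in D'\subset\cH\otimes_k\Omega$, and choose $\ell'\notin S$. By the choice of $S$, the product $G(h)$ converges to an automorphism of $V_{0,\ell'}\ho_k\widehat R$. The map $G(h)^{-1}\varphi\,G(h)$ commutes with $\tau_0$, so by (I1) it is defined over $k$. Hence the $\ell'$-adic expansion of $\varphi$ has coefficients in $\widehat R$. Applying the $k$-linear forms on $\Omega$ that vanish on $\widehat R$, we find that $\varphi\in\cH\otimes_k\widehat R$. Moreover $\varphi=G(h)\varphi_0G(h)^{-1}$, where $\varphi_0$ is the reduction of $\varphi$ modulo $\fm$.

So reduction embeds $D'$ into $\End(V_0)$. By Lemma \ref{lemBasic}, it embeds $\varepsilon D'_\ell\varepsilon$ into $J$. The image contains $D_T$. If it were larger, some $\varphi\in\varepsilon D'_\ell\varepsilon$ would reduce to a nonzero $f_0\in J_1$. The element $f=\tilde w^{-1}\tilde\varphi\tilde w$ of $\fE\otimes_kk[[x]]$ satisfies $f\tilde c=\tilde c\,\Phi(f)$. Thus the series $G(\tilde c)^{-1}fG(\tilde c)$ is fixed by $\Phi$, hence constant, and $f=G(\tilde c)f_0G(\tilde c)^{-1}$. By Lemma \ref{lemRigid} (1), all coefficients of $f$ have valuation at least $\omega(f_0)$. This contradicts Lemma \ref{lemEscape}.

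\textit{Step 3: $D'=D$.} Let $D''\supseteq D$ be the centralizer of $Z$ in $D'$. By Step 2, $D''\otimes_ZZ_{v_0}=D_{v_0}$, so $D''=D$. Therefore the center $Z'$ of $D'$ is contained in $Z$. Let $v'$ be the place of $Z'$ below $v_0$. The two parts of $V_{v'}$ with $F_\ell$-slopes $\leq\mu_0$ and $>\mu_0$ are nonzero, so they are faithful modules over the simple algebra $D'\otimes_{Z'}Z'_{v'}$. Hence every place of $Z$ over $v'$ lies in $T$. Now Step 2 gives $D'\otimes_{Z'}Z'_{v'}=D\otimes_{Z'}Z'_{v'}$, so $D'=D$. As $D$ is a division algebra, $V$ is simple by Step 1.

\subsection{The transcendence degree}
Clearly $t(V)\leq t$. Suppose that $t(V)<t$. We may take for $K$ an algebraic closure of $\Frac R$. Let $R_0\subset R$ be an \'etale $k[x_1,\dots,x_t]$-subalgebra over which $h$ and $w^{\pm1}$ are defined. There are subfields $K_1\subset K_2\subset K$, finitely generated over $k$, with $\trdeg K_1<t$ and $R_0\subset K_2$, together with an isoshtuka $V_1$ over $K_1$ and an isomorphism
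$$
\theta\colon V_1\otimes_{K_1}K_2\longrightarrow(V_0\otimes_kK_2,\ h\tau_0).
$$
Extend the evaluation of $R_0$ at $\xi$ to an embedding $\iota\colon K_2\to C$.

Some $x_j$ belongs to a transcendence basis of $K_2/K_1$. Move $\iota(x_j)$ by a small element transcendental over the countable field $\iota(K_2)$, keeping $K_1$ and the rest of the basis fixed. Using the continuity of roots in a tower of simple algebraic extensions, we obtain embeddings $\iota_i\colon K_2\to C$ which agree with $\iota$ on $K_1$, converge to $\iota$ pointwise, and satisfy $\iota_i(x_j)\neq\xi_j$.

The element $\rho_i=\iota(\theta)\iota_i(\theta)^{-1}$ of $\cH\otimes_kC$ satisfies $\rho_i\,\iota_i(h)=\iota(h)\Phi(\rho_i)$. It is the image under $\iota\otimes\iota_i$ of a fixed element of $\cH\otimes_k(K_2\otimes_{K_1}K_2)$, which $\iota\otimes\iota$ maps to $1$. Hence $|\rho_i-1|\to0$. Fix $i$ so large that $|\rho_i-1|<1$ and that $\iota_i\equiv\iota\bmod\fm_C$ on $R_0$. Since $R_0$ is \'etale, the restriction of $\iota_i$ to $R_0$ is evaluation at the point $\xi'=(\iota_i(x_1),\dots,\iota_i(x_t))\neq\xi$.

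Put $f=w(\xi)^{-1}\rho_i\,w(\xi')$. Then $f\equiv1\bmod\fm_C$ and $f\,c(\xi')=c(\xi)\Phi(f)$. Let $\epsilon=\max_j|\xi_j-\xi'_j|>0$. The coordinates of $c$ are power series over $k$, so $|c(\xi)-c(\xi')|\leq\epsilon$. On the other hand, by \eqref{eqcmodP} the image of $c(\xi)-c(\xi')$ in $(\fg/P)\otimes_kC$ is $\sum_j(\xi_j-\xi'_j)u_j$, which has norm exactly $\epsilon$. This contradicts Lemma \ref{lemRigid} (2). So $t(V)=t$, and Theorem \ref{thmC} is proved. \qed

\section{Lattices and proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sLattices}

We return to the $A$-field $K$ of the introduction. For $\ell\neq\infty$, fix a factor of $F_\ell\ho K$, taking the one determined by $\gamma$ if $\ell=\fp$. Call a lattice in an $F_\ell$-isocrystal \textit{admissible} if it has the form $\bigoplus_{0\leq i<\deg\ell}\tau^i\La$, where $\La$ is a lattice in the chosen factor with $\tau^{\deg\ell}\La\subseteq\La$. Such lattices exist exactly when all slopes are $\geq0$.

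\begin{lem}\label{lemLattice}
An isoshtuka $V$ has the form $F\otimes_AM$ for an $A$-motive $M$ if and only if its slopes are $\geq0$ at $\fp$ and $0$ outside $\{\fp,\infty\}$. Suppose that this holds and that $D=\End(V)$ is a division algebra.
\begin{enumerate}
\item The dimension of $M$ is the sum of the slopes at $\fp$.
\item An $A$-order $\cO\subset D$ equals $\End(M)$ for some such $M$ if and only if, for each $\ell\neq\infty$, the ring $\cO_\ell$ is the stabilizer in $D_\ell$ of an admissible lattice in $V_\ell$.
\item If $0$ occurs at least $d$ times in $\la_v$ for every $v\nmid\infty$, where $\la$ is the type of $V$, then every $A$-order in $D$ satisfies \textup{(2)}.
\end{enumerate}
\end{lem}
\begin{proof}
The slope conditions are clearly necessary. If they hold, an $A\otimes K$-lattice $M\subset V$ is an $A$-motive exactly when all $M_\ell$ are admissible. For any lattice this is true at almost all $\ell$, and finitely many $M_\ell$ can be changed at will. Also, $\End(M)_\ell$ is the stabilizer of $M_\ell$, and two orders in $D$ agree at almost all $\ell$. This proves the first assertion and (2). Part (1) is (I3).

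In (3), the $\tau$-invariants of $V_v$ form a $D_v$-module of dimension $\geq d^2$ over $Z_v$, which therefore has $D_v$ as a direct summand. So $V_\ell=(D_\ell\ho K)\oplus W$, compatibly with $D$ and $\tau$, where $\tau=\sigma$ on the first summand. If $W_0\subset W$ is an admissible lattice, then so is $W_0\cO_\ell$. The admissible lattice $(\cO_\ell\ho K)\oplus W_0\cO_\ell$ has stabilizer $\cO_\ell$.
\end{proof}

\begin{lem}\label{lemMissing}
Let $D$ be a division $F$-algebra with $[D:F]\geq r$, and let $n\geq1$. Some $A$-order in $D$ is not the endomorphism ring of a non-isotrivial pure $A$-motive of rank $r$ and dimension $n$.
\end{lem}
\begin{proof}
For each $v\mid\fp$, write $D_v$ as a cyclic algebra $\bigoplus_{i=0}^{d-1}Eu^i$. Here $E/Z_v$ is unramified of degree $d$, conjugation by $u$ induces its Frobenius, and $u^d=\varpi^a$ for a uniformizer $\varpi$ of $Z_v$. Only the class of $a$ modulo $d$ is prescribed, so we take $a>dn(d+r)$. Let $\cO$ be an $A$-order whose completion at $\fp$ is the product of the rings $\cO_v=\bigoplus_i\cO_Eu^i$.

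Suppose that $\End(M)=\cO$ with $M$ as in the statement. Then $s=r/(ed)\leq d$. By purity and Proposition \ref{propUpper}, there is $v\mid\fp$ at which $M$ has more than one slope. Let $\La$ be any factor of $M_v$. It is a free $K[[\varpi]]$-module of rank $ds\leq r$, and $\theta=\tau^{\deg v}$ acts on it with cokernel of length at most $n$. We show that $\La u^{d-1}\subseteq\varpi\La$. This is a contradiction, because $\cO_v$ is the stabilizer of $M_v$ and does not contain $\varpi^{-1}u^{d-1}$.

Let $\alpha/\beta$ be the smallest slope at $v$, in lowest terms, so that $0\leq\alpha\leq n$. The map $\theta_1=\varpi^{-\alpha}\theta^\beta$ has slopes $\geq0$, so $\La^+=\sum_{i\geq0}\theta_1^i\La$ is a lattice. As in \cite[Lem.~9]{Zink}, the images of the partial sums in $\La^+/\varpi\La^+$ grow strictly until they become constant. So the terms with $i\leq r$ suffice, and
$$
\La\subseteq\La^+\subseteq\varpi^{-nr}\La.
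$$
By Fitting's lemma, $\La^+$ is the direct sum of a part on which $\theta_1$ is bijective and a part on which it is topologically nilpotent. Both are nonzero and stable under $\theta$ and $\cO_v$.

Let $\La'$ be either part. Its rank is $dm$ with $m\leq s-1\leq d-1$. As $u^d=\varpi^a$, the module $Q=\La'/\La'u$ has length $am$. The action of $\cO_E$ splits $Q$ into $d$ components, and $\theta$ permutes them cyclically with cokernel of length at most $n$. So each component has length at most $am/d+dn<a-nr$. Hence $\varpi^{a-nr-1}\La'\subseteq\La'u$, that is, $\La'u^{d-1}\subseteq\varpi^{nr+1}\La'$. Therefore $\La u^{d-1}\subseteq\varpi^{nr+1}\La^+\subseteq\varpi\La$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $M$ be given, and let $\la$ be its type. For $v\mid\fp$, let $n_v=d\sum_i\la_{v,i}$ be the sum of the slopes at $v$. These are nonnegative integers with sum $n$. By purity and (T1), the slope at $\infty$ is $-n/r$. So $\la_{v,i}=-[Z_v:F_\infty]n/r$ for $v\mid\infty$. At the remaining places $\la_v=0$. Summing (T2) over the distinct entries gives $s\cdot\inv_v(D)=\sum_i\la_{v,i}$, which is (1). By Proposition \ref{propUpper}, $\la_v$ is not constant for some $v\mid\fp$. Let $\mu$ be its smallest entry, and let $j<s$ be the multiplicity of $\mu$. Then $0\leq j\mu<jn_v/(ds)$ and $j\mu\equiv j\cdot\inv_v(D)$, which gives (2).

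Conversely, assume (1) and (2). At the place $v$ in (2), put $y=\{j\cdot\inv_v(D)\}$, and let $\la_v$ consist of $j$ entries $y/j$ and $s-j$ entries $(n_v/d-y)/(s-j)$. The first value is smaller than the second. At every other place let $\la_v$ be constant, equal to $n_v/(ds)$ over $\fp$, to $-[Z_v:F_\infty]n/r$ over $\infty$, and to $0$ elsewhere. Then $\la$ is a type with $\delta(\la)\geq1$. Theorem \ref{thmC} with $t=1$ and Lemma \ref{lemLattice} give a simple $M$ as required.

If $[D:F]<r$, then $d<s$. So in (2) we can take $j=d$ and any $v$ with $n_v>0$. Then $y=0$, and every order occurs by Lemma \ref{lemLattice} (3). If $[D:F]\geq r$, some order does not occur by Lemma \ref{lemMissing}.
\end{proof}

\begin{cor}\label{corRatio}
Fix $n\geq1$, and assume that $K$ is not algebraic over $\F_q$.
\begin{enumerate}
\item If $M$ is a pure $A$-motive of rank $r$ and dimension $n$, and $D\subseteq\End^\circ(M)$ is a division $F$-subalgebra, then $t(M)\,[D:F]\leq n(r-ed)$. In particular, $r/[D:F]>1/n$ if $M$ is non-isotrivial.
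\item Every rational number $>1/n$ with denominator prime to $n$ equals $r/[\End^\circ(M):F]$ for a simple non-isotrivial pure $M$ of dimension $n$ and some rank $r$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The slopes over $\fp$ are nonnegative, so $\delta(\la)\leq(s-1)\sum_{v\mid\fp}\sum_i\la_{v,i}=(s-1)n/d$. Now use Proposition \ref{propUpper}.

(2) Write the number as $s_0/d_0$ in lowest terms, and put $s=ns_0$. Choose $y\in\frac1{d_0}\Z/\Z$ with $sy=1/d_0$. Let $D$ be the central division algebra over $F$ with invariants $y$ at $\fp$, $-y$ at $\infty$, $\pm1/n$ at two other places, and $0$ elsewhere. It has degree $d=nd_0$. Theorem \ref{thmA} applies with $r=ds$ and $j=d_0<s$, and $r/d^2=s_0/d_0$.
\end{proof}

The motive of a Drinfeld module $\phi$ is $M(\phi)=K\{\tau\}$, with $a\in A$ acting by right multiplication by $\phi_a$. It is pure of dimension $1$, and the height of $\phi$ is the rank of the part of positive slope at $\fp$ \cite[\S2.4]{Laumon}. The first assertion of the next lemma is well known.

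\begin{lem}\label{lemDrinfeld}
Every pure $A$-motive $M$ of dimension $1$ is isomorphic to $M(\phi)$ for a Drinfeld module $\phi$, and $t(\phi)=t(M)$.
\end{lem}
\begin{proof}
Let $V=F\otimes_AM$. As in $\S$\ref{sVal}, $V_\infty$ has a valuation $\omega$ which $\tau$ lowers by a constant $\kappa>0$. By Riemann--Roch, each $M_{\geq a}$ has finite dimension over $K$, and $V_\infty=M+(V_\infty)_{\geq a+\kappa}$ for some $a$. Applying $\tau$, we get $M=\tau M+M_{\geq a}$. Descending induction on $\omega$ shows that $M_{\geq a}$ generates $M$ over $K\{\tau\}$. The valuation also shows that $M$ is torsion-free over $K\{\tau\}$. So $M$ is free of rank $\dim_KM/\tau M=1$, and the action of $A$ on a generator defines $\phi$.

Clearly $t(M)\leq t(\phi)$. Suppose that $V$ descends to an algebraically closed subfield $K_1$. By Lemma \ref{lemLattice} and the first part, there is a Drinfeld module $\phi_1$ over $K_1$ with an isogeny $u\colon\phi_1\to\phi$ over $K$. After conjugating $\phi$, we may assume that $u$ is monic. Its roots are torsion points of $\phi_1$, so they lie in $K_1$. Hence $u$, and with it $\phi$, is defined over $K_1$.
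\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first specialize Theorem \ref{thmA} to $n=1$. Then $n_v=1$ at a single place $\fp_Z$, and condition (1) gives $s\cdot\inv_{\fp_Z}(D)=1/d$. So $\gcd(s,d)=1$ and this invariant has order $d$. It follows that $D$ splits at all other places not over $\infty$. Multiplying the condition at $v\mid\infty$ by $d$ shows that $e$ divides $[Z_v:F_\infty]$, so there is only one such $v$. Thus (1) implies (P), and the converse holds because the invariants sum to $0$. Condition (2) now says that $d\mid j$ for some $0<j<s$, that is, $[D:F]<r$.

Let $\phi$ be given, and let $\la$ be the type of its motive. The slopes at $\fp$ have sum $1$, so the part of positive slope is a simple isocrystal. Hence $\la_{\fp_Z}$ consists of $s-m$ zeros and $m$ entries $1/(dm)$, for some $m\geq1$. By (T2), $s-m=\delta d$ with $\delta\in\Z$. All other $\la_v$ are constant. Therefore
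$$
\delta(\la)=\frac{(s-m)m}{dm}=\delta,\qquad H=[Z_{\fp_Z}:F_\fp]\,dm=[Z_{\fp_Z}:F_\fp]\Bigl(\frac re-\delta d^2\Bigr).
$$
The bound on $t$ follows from Theorem \ref{thmC} and Lemma \ref{lemDrinfeld}.

Conversely, let $\fp_Z$ and $\delta$ be given. Then $\delta\geq1$, and $m=s-\delta d\geq1$ because $H>0$. Define $\la_{\fp_Z}$ as above, let $\la_{\infty_Z}$ be constant with value $-1/(ds)$, and put $\la_v=0$ elsewhere. By (P) this is a type, and $\delta(\la)=\delta$. Theorem \ref{thmC} gives $V$ of this type with $\End(V)=D$ and $t(V)=t$. By Lemma \ref{lemLattice}, $V$ contains a pure motive of dimension $1$ with endomorphism ring $\cO$. Lemma \ref{lemDrinfeld} turns it into the required $\phi$.
\end{proof}

\section{Examples}

In this section $D$ is a quaternion division algebra with center $F$, and $K$ is not algebraic over $\F_q$.

\begin{example}
Condition (P) says that $D$ is ramified exactly at $\fp$ and $\infty$, and that $r\equiv2\bmod4$. Let $\cO$ be any $A$-order in this algebra. By Theorem \ref{thmB}, the triples $(r,H,t)$ of positive integers that belong to a Drinfeld module over $K$ with endomorphism ring $\cO$ are those with
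$$
r\equiv H\equiv2\bmod4,\qquad t\leq\min\Bigl(\frac{r-H}4,\ \trdeg_{\F_q}K\Bigr).
$$
In particular $\cO$ need not be maximal at $\fp$, although the endomorphism ring of a supersingular module is a maximal order.
\end{example}

\begin{example}
Let $r=4$, so that $s=d=2$. Condition (1) of Theorem \ref{thmA} says that $n$ is even, and condition (2) says that $\{\inv_\fp(D)\}<n/4$. So in rank $4$ the algebra $D$ never occurs in odd dimension. It occurs in dimension $2$ if and only if it splits at $\fp$, and it occurs in every even dimension $\geq4$. In each case some order of $D$ is not an endomorphism ring, because $[D:F]=r$.
\end{example}

\end{document}
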